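\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{A short proof of the general geometric construction\\ for affine surface area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Werner gives conditions on a family $\{K_t\}_{t\ge0}$, attached to
each convex body $K$ in ${\bf R}^n$, under which
$$\lim_{t\to0}\frac{|K|-|K_t|}{|B|-|B_t|}=\frac{as(K)}{as(B)}.$$
Here $B$ is the Euclidean unit ball and $as$ is affine surface area. We give a
short proof, based on one inequality for inscribed ellipsoids, which treats
decreasing and increasing families together. We also show that a second set of
conditions, offered by Werner as an alternative, yields only an upper bound. We
give a counterexample to equality and a condition that restores it.
\end{abstract}

\vskip 8mm
The affine surface area of a convex body $K$ in ${\bf R}^n$ is
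$$as(K)=\int_{\partial K}\kappa(x)^{\frac1{n+1}}\,d\mu(x),$$
where $\mu$ is the surface measure and $\kappa$ the generalized Gauss curvature.
It goes back to Blaschke [B] and was extended to nonsmooth bodies in [L], [Lu]
and [S-W1]. It can be recovered from the volume of the floating bodies [S-W1],
the convolution bodies [Schm], the Santal\'o regions [M-W] or the illumination
bodies [W1] of $K$. Werner [W2] placed these results under one general theorem.

The proof in [W2] follows [S-W1]. The volume difference is written as an integral
over $\partial K$ along the rays from an interior point, and dominated convergence
is applied. The work lies in comparing $K$ with balls whose centers are not on
these rays. The majorant takes two cases, one with a ball and one with a cone.
The pointwise limit takes expansions of the law of cosines, and a further argument
where the curvature vanishes. The two cases are still present in the recent paper
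[S-W-Y]. For illumination bodies there is another proof, by a tube formula, which
also applies on Riemannian manifolds [A-S-W]. We know of no other proof of the
general theorem.

We keep the integral formula, the rolling function and the affine normalization
of the curvature from [S-W1] and [W2]. What changes is the comparison body: we use
an ellipsoid whose axis is the ray itself. Its size can be chosen so that the
hypothesis applies with no computation (Lemma 6). A long ellipsoid, reaching from
the boundary point to the origin, then gives the majorant in one step. A short one
bounds the pointwise limit, whether or not the curvature vanishes. Apart from
elementary convexity we use only Alexandrov's theorem, which is needed to define
$\kappa$.

The theorem of [W2] is stated for two sets of conditions, Definitions 1 and
1$'$ below. We prove it for Definition 1. For Definition 1$'$ only one of the two
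inequalities is true. We prove that one, and disprove the other in Proposition 4.

\vskip 8mm
We fix some notation. Let $n\ge2$ and $a=\frac2{n+1}$. We write $|K|$ for volume,
$B(z,r)$ for the Euclidean ball with center $z$ and radius $r$, and $B=B(0,1)$.
Thus $as(B)=n|B|$. The outer unit normal at $x\in\partial K$, where it is unique,
is $N=N(x)$.

The point $x$ is called {\it normal} if near $x$ the boundary consists of the
points $x+k-\varphi(k)N$, $k\perp N$, with
$$\varphi(k)=\tfrac12Q(k)+o(\|k\|^2)$$
for a positive semidefinite quadratic form $Q$ on $N^\perp$. Then
$\kappa(x)=\det Q$. Alexandrov's theorem [A] says that $\mu$-almost every boundary
point is normal.

Given $x$, put $B(r)=B(x-rN,r)$. By $H$ we denote a hyperplane orthogonal to $N$
that meets ${\rm int}(K)$, and by $H^+$ the closed halfspace bounded by $H$ that
contains $x$. The ball $B(r)$ {\it approximates $\partial K$ at $x$ from the inside}
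if $B(r)\cap H^+\subseteq K$ for some $H$, and {\it from the outside} if
$K\cap H^+\subseteq B(r)$ for some $H$.

\bigskip\noindent{\bf Definition 1} [W2]

\smallskip
{\it We consider maps $K\mapsto K_t$, $t\ge0$, on the convex bodies of ${\bf R}^n$
that satisfy the following.

\smallskip
(i) $K_0=K$. Either $K_t$ decreases with $t$ for all $K$, or it increases with $t$
for all $K$.

\smallskip
(ii) $(AK)_{|\det A|t}=A(K_t)$ for every invertible affine map $A$.

\smallskip
(iii) $B_t=B(0,f(t))$, and $t^{-a}\,\big||B|-|B_t|\big|$ tends to a constant $c$ as
$t\to0$.

\smallskip
(iv) There is a constant $C$ such that, whenever $B(r)\cap H^+\subseteq K$,
$$H^+\cap\partial K_t\cap\partial B(r)_s\ne\emptyset
\quad\Longrightarrow\quad s\le Ct.$$

(v) If $B(\rho-\varepsilon)$ and $B(\rho+\varepsilon)$ approximate $\partial K$ at
$x$ from the inside and from the outside, respectively, then there are $H$ and
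$t_0>0$ such that for $t\le t_0$
\begin{align*}
H^+\cap\partial K_t\cap\partial B(\rho-\varepsilon)_s\ne\emptyset
&\quad\Longrightarrow\quad s\le(1+\varepsilon)t, \tag{v$_-$}\\
H^+\cap\partial K_t\cap\partial B(\rho+\varepsilon)_s\ne\emptyset
&\quad\Longrightarrow\quad s\ge(1-\varepsilon)t. \tag{v$_+$}
\end{align*}}

\noindent{\bf Definition 1$'$} [W2]

\smallskip
{\it Conditions (i)--(iii) hold, and (iv), (v) are replaced by

\smallskip
(iv)$'$ $K_t\subseteq{\rm int}(K_s)$ for $s<t$;

\smallskip
(v)$'$ $K\subseteq L$ implies $K_t\subseteq L_t$.

\smallskip\noindent
In this case we put $C=1$.}

\bigskip\noindent{\bf Remarks 2}

\smallskip
(i) We make explicit some conventions that are tacit in [W2]. The constant $c$ is
positive. The set $K_t$ is a convex body for small $t$, but for large $t$ it may
degenerate or be empty, as the floating body does. Finally, $K_t\to K$ as $t\to0$,
and $f$ is continuous near $0$. These last two assumptions can be dropped when
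(iv) and (v) are taken word for word; see Remark 9.

\smallskip
(ii) If empty sets were forbidden, no family would satisfy Definition 1$'$. Indeed,
by (v)$'$ the set $B_t$ would contain the center of every ball in $B$. Then
$B_t=B$, contrary to (iv)$'$.

\smallskip
(iii) The proof of Theorem 3 needs less than Definition 1. It uses (iv) only for
balls contained in $K$. It uses (iv) and (v) only for intersection points on the
normal ray at $x$, the inner ray for decreasing families and the outer ray for
increasing ones. Some such restriction is necessary to admit increasing families,
such as the illumination bodies; see again Remark 9.

\smallskip
(iv) Put $g(t)=|1-f(t)|$. This function is nondecreasing, and conditions (ii),
(iii) give
\begin{equation}\label{ball}
g(t)\sim\frac{c}{n|B|}\,t^a\quad(t\to0),\qquad B(z,R)_s=B\big(z,Rf(s/R^n)\big).
\end{equation}

\bigskip\noindent{\bf Theorem 3}

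\smallskip
{\it Let $K$ be a convex body in ${\bf R}^n$.

\smallskip
(i) Under Definition 1,
\begin{equation}\label{main}
\lim_{t\to0}\frac{|K|-|K_t|}{|B|-|B_t|}=\frac{as(K)}{as(B)}.
\end{equation}

(ii) Under Definition 1$'$, the upper limit of the quotient is at most
$as(K)/as(B)$. If (v$_+$) holds as well, then (\ref{main}) holds.}

\bigskip\noindent{\bf Proposition 4}

\smallskip
{\it There is a family satisfying Definition 1$'$ and the conventions of Remark
2\,(i) such that, for the unit ball $K$ of $\ell^n_{3/2}$,
$$\limsup_{t\to0}\frac{|K|-|K_t|}{|B|-|B_t|}<\frac{as(K)}{as(B)}.$$}

The four examples mentioned at the beginning are all listed in [W2] under
Definition 1, so the applications made there do not rest on Definition 1$'$.

\vskip 8mm
We prepare the proof of Theorem 3. Translate $K$ so that $B(0,\alpha)\subseteq K$
for some $\alpha>0$. For $x\in\partial K$ and small $t$, let $x_t=\lambda_t(x)x$ be
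the point of $\partial K_t$ on the ray from $0$ through $x$. Since $K_t\to K$, we
have $\lambda_t\to1$ uniformly on $\partial K$. Where $N$ is unique, put
$$p=\langle x,N\rangle\ge\alpha,\qquad d_t(x)=p\,|1-\lambda_t(x)|.$$
So $d_t(x)$ is the distance from $x_t$ to the tangent hyperplane at $x$.

At such a point $x$ we use the volume preserving coordinates
$$P(h,u)=\Big(1-\frac up\Big)x+h,\qquad h\in N^\perp,\ u\in{\bf R}.$$
Then $x=P(0,0)$ and $x_t=P(0,\pm d_t(x))$, with the upper sign for decreasing
families. For a positive definite quadratic form $q$ on $N^\perp$ and $\theta>0$, let
$$E(q,\theta)=\{P(h,u):\ q(h)\le2u-u^2/\theta\}.$$
This is an ellipsoid through $x$ with center $P(0,\theta)$. It grows with $\theta$
and shrinks to $x$ as $\theta\to0$. Its volume is $v|B|$, where
\begin{equation}\label{vol}
v=\theta^{\frac{n+1}2}(\det q)^{-\frac12}.
\end{equation}

Let $r(x)\ge0$ be the largest radius of a ball in $K$ that contains $x$. The first
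lemma is due to Sch\"utt and Werner [S-W1] and sharpens a result of McMullen [McM].
We include a proof for completeness and claim no novelty for it.

\bigskip\noindent{\bf Lemma 5}

\smallskip
{\it The function $r$ is positive almost everywhere, and $r^{-\frac{n-1}{n+1}}$ is
integrable on $\partial K$.}

\bigskip\noindent{\bf Lemma 6}

\smallskip
{\it Let $0<g(\sigma)<1$. If $E(q,\theta)\subseteq K$ and $d_t(x)\le\theta g(\sigma)$,
then
$$d_t(x)\le\frac{g(\sigma)}{\sigma^a}\,(Ct)^a\,(\det q)^{\frac1{n+1}}.$$}

\noindent{\bf Lemma 7}

\smallskip
{\it There are $M,t_1>0$ such that $d_t(x)\le M\,g(t)\,r(x)^{-\frac{n-1}{n+1}}$
whenever $t\le t_1$ and $r(x)>0$.}

\bigskip\noindent{\bf Lemma 8}

\smallskip
{\it Let $x$ be a normal point, and let $t\to0$.

\smallskip
(i) $\limsup d_t(x)/g(t)\le C^a\kappa(x)^{\frac1{n+1}}$.

\smallskip
(ii) Suppose $\kappa(x)>0$. Then (v$_-$) implies
$\limsup d_t(x)/g(t)\le\kappa(x)^{\frac1{n+1}}$, and (v$_+$) implies
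$\liminf d_t(x)/g(t)\ge\kappa(x)^{\frac1{n+1}}$.}

\bigskip\noindent{\bf Proof of Theorem 3}

\smallskip
Integration in polar coordinates gives
$$|K|-|K_t|=\frac1n\int_{\partial K}p\,(1-\lambda_t^n)\,d\mu,\qquad
|B|-|B_t|=|B|\,(1-f(t)^n).$$
Since $\lambda_t\to1$ uniformly and $f(t)\to1$, it follows that
\begin{equation}\label{int}
\frac{|K|-|K_t|}{|B|-|B_t|}
=\frac{1+o(1)}{as(B)}\int_{\partial K}\frac{d_t(x)}{g(t)}\,d\mu(x).
\end{equation}
By Lemmas 5 and 7 the integrands have a common integrable majorant. Under
Definition 1 they converge almost everywhere to $\kappa^{\frac1{n+1}}$, by Lemma
8\,(i) where $\kappa=0$ and by Lemma 8\,(ii) where $\kappa>0$. Dominated convergence
proves (i).

Under Definition 1$'$ we have $C=1$, so Lemma 8\,(i) and the reverse Fatou lemma
give the upper bound. If (v$_+$) also holds, the integrands again converge almost
everywhere to $\kappa^{\frac1{n+1}}$. \hfill$\Box$

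\bigskip\noindent{\bf Proof of Lemma 5}

\smallskip
For $0<\beta<\alpha$, the convex body $L=\{z:B(z,\beta)\subseteq K\}$ contains
$(1-\beta/\alpha)K$. If $z\in\partial L$, then $B(z,\beta)$ touches $\partial K$ at
some point $x$. We have $r(x)\ge\beta$, and $z$ is the point of $L$ nearest to $x$,
because all points of $L$ are at distance at least $\beta$ from $\partial K$.

So the nearest point map onto $L$, which is $1$-Lipschitz, maps the closed set
$\{r\ge\beta\}$ onto a set containing $\partial L$. As the surface area of convex
bodies is monotone under inclusion,
$$\mu\{r\ge\beta\}\ge{\rm vol}_{n-1}(\partial L)
\ge(1-\beta/\alpha)^{n-1}\mu(\partial K).$$
Hence $\mu\{r<\beta\}=O(\beta)$. Both claims follow, since $\frac{n-1}{n+1}<1$.
\hfill$\Box$

\bigskip\noindent{\bf Proof of Lemma 6}

\smallskip
We may assume that $d_t(x)>0$ and, after decreasing $\theta$, that
$d_t(x)=\theta g(\sigma)$. Let $A$ be an affine map taking $E(q,\theta)$ to $B$, so
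that $|\det A|=1/v$. The ball $B\subseteq AK$ touches $\partial(AK)$ at $Ax$, and our
choice of $\theta$ means that $Ax_t=f(\sigma)Ax$. By condition (ii),
$$Ax_t\in\partial(AK)_{t/v}\cap\partial B_\sigma .$$
Condition (iv), with $H$ through the center of $B$, gives $\sigma\le Ct/v$. The
same holds under Definition 1$'$, since $\sigma>t/v$ would imply
$B_\sigma\subseteq{\rm int}(B_{t/v})\subseteq{\rm int}((AK)_{t/v})$. Now by (\ref{vol})
$$\theta=v^a(\det q)^{\frac1{n+1}}\le(Ct/\sigma)^a(\det q)^{\frac1{n+1}}.$$
Multiply by $g(\sigma)$. \hfill$\Box$

\bigskip\noindent{\bf Proof of Lemma 7}

\smallskip
Let $r=r(x)>0$. For $0\le\lambda\le1$, the body $K$ contains
$$\lambda B(x-rN,r)+(1-\lambda)B(0,\alpha)
=B\big(\lambda x-\lambda rN,\ \lambda r+(1-\lambda)\alpha\big).$$
By Pythagoras' theorem, this ball contains $\lambda x+h$ whenever $h\perp N$ and
$\|h\|^2\le2\alpha r\lambda(1-\lambda)$. With $\lambda=1-u/p$, this says that
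$$E(q,p/2)\subseteq K\qquad\mbox{for}\quad q(h)=\frac{p}{\alpha r}\,\|h\|^2 .$$
Fix $\sigma$ with $0<g(\sigma)<1$. For all small $t$ we have
$|1-\lambda_t|\le g(\sigma)/2$ on all of $\partial K$, that is,
$d_t(x)\le\frac p2\,g(\sigma)$. Lemma 6 gives
$$d_t(x)\le\frac{g(\sigma)}{\sigma^a}\,(Ct)^a
\Big(\frac p{\alpha r}\Big)^{\frac{n-1}{n+1}}.$$
Since $p$ is bounded, the lemma follows from (\ref{ball}). \hfill$\Box$

\bigskip\noindent{\bf Proof of Lemma 8}

\smallskip
The point $P(h,u)$ equals $x+k-uN$ with $k\perp N$ and $k=h+O(|u|)$. So near $x$ the
body $K$ is described by
\begin{equation}\label{local}
2u\ge Q(h)+o(\|h\|^2+|u|).
\end{equation}

(i) Let $q=Q+\varepsilon\|\cdot\|^2$. On $E(q,\theta)$ we have $2u\ge q(h)$, so
(\ref{local}) shows that $E(q,\theta)\subseteq K$ for some small $\theta>0$. Since
$d_t(x)\to0$, Lemma 6 applies for each fixed small $\sigma$ once $t$ is small enough.
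Hence
$$\limsup_{t\to0}\frac{d_t(x)}{t^a}
\le\frac{g(\sigma)}{\sigma^a}\,C^a(\det q)^{\frac1{n+1}}.$$
Let $\sigma\to0$ and $\varepsilon\to0$, and use (\ref{ball}).

\smallskip
(ii) Define $\rho$ by $\rho^{n-1}=1/\kappa(x)$. Choose a linear map $T$ of $N^\perp$
with $\det T=1$ and $Q(h)=\|Th\|^2/\rho$. The affine map
$$A:\ P(h,u)\longmapsto x+Th-uN$$
preserves volume, so $Ax_t=x\mp d_t(x)N$ lies on $\partial(AK)_t$. By (\ref{local}),
for small $\varepsilon>0$ the balls $B(\rho-\varepsilon)$ and $B(\rho+\varepsilon)$
approximate $\partial(AK)$ at $x$ from the inside and from the outside.

Let $R$ be either of these two radii. For small $t$ we have $Ax_t\in H^+$, and by
continuity of $f$ there is an $s$ with $d_t(x)=R\,g(s/R^n)$. By (\ref{ball}) this
means that $Ax_t\in\partial B(R)_s$. As $g$ is nondecreasing, (v$_-$) and (v$_+$) give,
respectively,
\begin{equation}\label{two}
d_t(x)\le(\rho-\varepsilon)\,g\Big(\frac{(1+\varepsilon)t}{(\rho-\varepsilon)^n}\Big),
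\qquad
d_t(x)\ge(\rho+\varepsilon)\,g\Big(\frac{(1-\varepsilon)t}{(\rho+\varepsilon)^n}\Big).
\end{equation}
Divide by $g(t)$, and let $t\to0$ and then $\varepsilon\to0$. By (\ref{ball}), both
bounds tend to $\rho^{1-na}=\kappa(x)^{\frac1{n+1}}$. \hfill$\Box$

\vskip 8mm
This completes the proof of Theorem 3. The rest of the paper concerns its
hypotheses. Condition (v)$'$ cannot take the place of (v$_+$), because a ball
approximating from the outside contains only a cap of $K$, whereas (v)$'$ needs
all of $K$. The following example exploits this.

\bigskip\noindent{\bf Proof of Proposition 4}

\smallskip
Let $K_t$ be the closed convex hull of the union of the sets
$$z+\big(1-(t/|S|)^a\big)S,$$
where $S=-S$ is a convex body, $z+S\subseteq K$ and $|S|\ge t$. Conditions (i), (ii)
and (v)$'$ are immediate, and so is $K_t\to K$. For fixed $t>0$ the admissible bodies
$S$ have bounded diameter and volume at least $t$, so they all contain one ball
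$B(0,\eta)$ with $\eta>0$. For $s<t$ it follows that
$$K_t+B\big(0,\eta\,(t^a-s^a)|K|^{-a}\big)\subseteq K_s,$$
which proves (iv)$'$.

To check (iii), let
$$V(d)={\rm vol}_{n-1}(B^{n-1})\int_0^d(2u-u^2)^{\frac{n-1}2}\,du$$
be the volume of a cap of $B$ of height $d$. Substitution shows that
$V(\lambda d)\ge\lambda^{1/a}V(d)$ for $0\le\lambda\le1$. We claim that for $t>0$
$$B_t=\{y\in B:\ 2V(1-\|y\|)\ge t\}.$$
A point $y$ of the right-hand side is the center of the symmetric body
$B\cap(2y-B)$, which has volume $2V(1-\|y\|)\ge t$. So $y\in B_t$.

Conversely, let $y\in z+(1-\lambda)S$, with $z,S$ admissible for $B$ and
$\lambda=(t/|S|)^a$. Choose a unit vector $e$ with $\langle y,e\rangle=\|y\|$, and put
$d=1-\langle z,e\rangle$. Since $y\in\lambda z+(1-\lambda)B$, we have
$1-\|y\|\ge\lambda d$. Half of $z+S$ lies in a cap of height $d$, so $2V(d)\ge|S|$.
Therefore
$$2V(1-\|y\|)\ge\lambda^{1/a}|S|=t.$$
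The right-hand side of the claim is closed and convex, so the claim follows. Thus
$2V(g(t))=t$ for $t\le|B|$. Hence $f$ is continuous and (iii) holds with $c>0$.

Now let $K=-K$. The choice $z=0$, $S=K$ gives $1-\lambda_t(x)\le(t/|K|)^a$. So
$d_t(x)/g(t)$ is bounded by a constant $M'$, for all $x$ and all small $t$. By
(\ref{int}), Lemma 8\,(i) and the reverse Fatou lemma,
$$\limsup_{t\to0}\frac{|K|-|K_t|}{|B|-|B_t|}
\le\frac1{as(B)}\int_{\partial K}\min\big\{M',\kappa^{\frac1{n+1}}\big\}\,d\mu .$$
This is strictly less than $as(K)/as(B)$ if $\kappa$ is not essentially bounded. That
is the case for the unit ball of $\ell^n_{3/2}$, whose curvature off the coordinate
hyperplanes is
$$\kappa(x)=2^{1-n}\prod_{i}|x_i|^{-\frac12}\Big(\sum_i|x_i|\Big)^{-\frac{n+1}2}$$
(see [S-W2]). \hfill$\Box$

\bigskip\noindent{\bf Remark 9}

\smallskip
Suppose that (iv) and (v) are imposed at all intersection points, exactly as
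written. We show that neither $K_t\to K$ nor the continuity of $f$ need be assumed.

\smallskip
(i) The family must be decreasing. Otherwise take $K=B$, $r=\frac12$, $H$ through $0$,
and a small fixed $s>0$. The sphere $\partial B(r)_s$ crosses $\partial B$ near $x$, so it
meets $\partial B_t$ in $H^+$ for all small $t$. This contradicts $s\le Ct$.

\smallskip
(ii) $K_t\to K$. Fix $\sigma$ with $0<f(\sigma)<1$, and let
$y\in\partial K_t\cap{\rm int}(K)$. On a segment from $y$ to $\partial K$ there is a point
$w$ with $\|w-y\|=f(\sigma)R$, where $R={\rm dist}(w,\partial K)$. Then
$y\in\partial B(w,R)_{\sigma R^n}$, and (iv), with $H$ through $y$, gives
$\sigma R^n\le Ct$. So $\partial K_t$ lies within distance $2(Ct/\sigma)^{1/n}$ of
$\partial K$. Since $K_t$ contains a fixed interior point of $K$ for small $t$, we get
$K_t\to K$. Under Definition 1$'$ this follows at once from (v)$'$, applied to the
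balls in $K$.

\smallskip
(iii) The continuity of $f$ was used only to obtain (\ref{two}). Take instead
$R=\rho\mp\varepsilon$ and $s=(1\pm2\varepsilon)t$. By (v), the connected cap
$H^+\cap\partial B(R)_s$ misses $\partial(AK)_t$ for small $t>0$. Fix a point $y\ne x$ of
$\partial B(R)$ close to $x$. By (\ref{local}), $y$ is interior to $AK$ if $R<\rho$, and
outside $AK$ if $R>\rho$. As $t\to0$, the cap has points tending to $y$. So for small
$t$ the whole cap lies inside $(AK)_t$ in the first case, and outside it in the second.
Applied to the vertex of the cap, this gives (\ref{two}) with the factors
$1\pm2\varepsilon$ in place of $1\pm\varepsilon$, which suffices.

\end{document}
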